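\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,mathrsfs,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the sharp stability of Alexandrov's theorem]{A short proof of the sharp stability of Alexandrov's theorem in the small-excess regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Zhang recently proved that a bounded $C^1$ open set $E\subset\R^n$ with the volume of the unit ball $B$ and with small excess satisfies, after a translation,
$$
\Exc(E)+|E\Delta B|^2+|\mu-(n-1)|^2\le C(n)\|\mathcal H_{\partial E}-\mu\|^2_{L^2(\partial E)}\qquad\forall\,\mu\in\R .
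$$
We give a short proof of this estimate, valid for all sets of finite perimeter with square-integrable mean curvature.

The proof tests the first variation with three vector fields, and then uses the Michael--Simon inequality and classical linear estimates on the sphere. The part of the boundary that is not a radial graph is controlled by the weak $(1,1)$ inequality of Calder\'on and Zygmund. The set is never truncated, rearranged or approximated.
\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem \cite{A1962}, a closed connected hypersurface embedded in $\R^n$ with constant mean curvature is a round sphere. If the mean curvature is only nearly constant, the hypersurface may instead resemble several spheres of equal radius; see \cite{CM2017,DMMN2018}. An estimate of the distance from a single sphere therefore needs a hypothesis that excludes this bubbling.

Several such hypotheses have been studied. For small Lipschitz graphs over the sphere, the setting of Fuglede \cite{F1989}, sharp estimates in terms of the $L^2$-oscillation of the mean curvature were proved in \cite{KM2017,MPS2022}. Estimates whose constants depend on the regularity of the boundary can be found in \cite{CV2018,MP2020,GP2026}. In $\R^3$, conformal parametrizations give sharp results under a bound on the perimeter or on the Willmore energy \cite{JMOS2025,BZ2026}. Finally, Figalli and Zhang \cite{FZ2026} obtained a sharp estimate in every dimension, with dimensional constants, for bounded $C^1$ open sets of small excess. The purpose of this paper is to give a short proof of their theorem.

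To state it, let $B$ be the unit ball and let $E\subset\R^n$ be a set of finite perimeter, with reduced boundary $\partial^*E$, outer normal $\nu_E$ and perimeter $P(E)=\HH^{n-1}(\partial^*E)$; see \cite{M2012}. A function $\mathcal H_{\partial^*E}$ is the scalar distributional mean curvature of $E$ if
\begin{equation}\label{first variation}
\int_{\partial^*E}\big(\dv_\tau X-\mathcal H_{\partial^*E}\,X\cdot\nu_E\big)\,d\HH^{n-1}=0\qquad\forall\,X\in C^1_c(\R^n;\R^n),
\end{equation}
where $\dv_\tau X=\dv X-\nu_E\cdot DX\,\nu_E$. The excess of $E$ is
$$
\Exc(E)=\frac12\int_{\partial^*E}\Big|\nu_E-\frac x{|x|}\Big|^2\,d\HH^{n-1}=\int_{\partial^*E}\Big(1-\frac x{|x|}\cdot\nu_E\Big)\,d\HH^{n-1}.
$$

\begin{thm}\label{main thm}
For every $n\ge2$ there are $\delta(n)>0$ and $C(n)>0$ with the following property. Let $E\subset\R^n$ be a set of finite perimeter with $|E|=|B|$, $\mathcal H_{\partial^*E}\in L^2(\partial^*E)$ and $\Exc(E)\le\delta(n)$. Then there is $x_0\in\R^n$ such that $|x_0|\le C(n)\Exc(E)^{1/2}$ and
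\begin{equation}\label{main estimate}
\Exc(E-x_0)+|(E-x_0)\Delta B|^2+|\mu-(n-1)|^2\le C(n)\|\mathcal H_{\partial^*E}-\mu\|_{L^2(\partial^*E)}^2\qquad\forall\,\mu\in\R.
\end{equation}
\end{thm}

In particular, $\mu$ may be the average of $\mathcal H_{\partial^*E}$. For bounded $C^1$ open sets this is \cite[Theorem 1.3]{FZ2026}. The proof given there cuts $E$ along two spheres, establishes a spectral gap in $BV$ for a star-shaped rearrangement, and treats the non-graphical region by polyhedral approximation. None of these steps occurs below, and neither regularity nor boundedness of $E$ is needed. No result of \cite{FZ2026} is used.

The main difficulty is the following. Radial test fields control the integral of $1-(\frac{x}{|x|}\cdot\nu_E)^2$. Unlike the excess, this quantity does not see folds of the boundary on which $\nu_E$ points towards the origin. We project the excess carried by the folds to the unit sphere, obtaining a function $f\ge0$. One angular test field shows that $f$ is close to its mean in weak $L^1$. Since $f$ vanishes on half of the sphere, the mean itself must be small, and this bounds the folds however many sheets they have.

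\begin{rem}\label{credit}
Applying the weak $(1,1)$ inequality to a projected first variation is the idea of Allard's strong constancy lemma \cite{A1986}. De Philippis and Rindler \cite{DR2016} used the same idea to rule out concentration on small sets. Related local bounds on the area excess are usually derived from a Lipschitz approximation, as in \cite{B1978,KT2014}. From \cite{FZ2026} we borrow the normalization $\int_E\frac{x}{|x|}\,dx=0$, the observation that few rays meet a fold, and the idea of controlling thin tentacles by the Michael--Simon inequality.
\end{rem}

The proof has three steps. In Section~\ref{sec:prelim} we state the classical tools and derive some consequences of the divergence theorem. In Section~\ref{sec:excess} we carry out the argument just described and show that
$$
\Exc(E)\le C(n)\big(|E\Delta B|^2+\|\mathcal H_{\partial^*E}-(n-1)\|_{L^2}^2\big).
$$
In Section~\ref{sec:proof} we linearize the mean curvature equation by duality and find that, after a translation,
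$$
|E\Delta B|+|\mu-(n-1)|\le C(n)\big(\Exc(E)+\|\mathcal H_{\partial^*E}-\mu\|_{L^2}\big).
$$
When the excess is small, these two inequalities give \eqref{main estimate}.

\medskip
{\noindent\bf Notation.} The letters $C$ and $c$ stand for positive constants depending only on $n$, and $O(t)$ for a quantity bounded in absolute value by $Ct$. ``Small'' means smaller than a positive dimensional constant. The set $E$ always has finite perimeter and volume $|B|$, and its mean curvature, wherever it appears, is in $L^2$. We write
$$
S=\partial B,\quad M=\partial^*E,\quad \nu=\nu_E,\quad H=\mathcal H_{\partial^*E},\quad R=H-(n-1),\quad w=\chi_E-\chi_B .
$$
Integrals over subsets of $M$ and $S$ are taken with respect to $\HH^{n-1}$, and $\|\cdot\|_p$ is the norm of $L^p(M)$. We set $r=|x|$, $\omega=x/r$ and, on $M$,
$$
a=\omega\cdot\nu,\qquad e=1-a,\qquad \nu'=\nu-a\omega .
$$
Thus $\Exc(E)=\int_Me$, $0\le e\le2$, and $|\nu'|^2=|\nabla_\tau r|^2=(1+a)e\le2e$, where $\nabla_\tau$ is the gradient along $M$. A function $\phi$ on $S$, and its spherical gradient $\nabla_S\phi$, Hessian $\nabla_S^2\phi$ and Laplacian $\Delta_S\phi$, are regarded as functions on $\R^n\setminus\{0\}$ by evaluating them at $\omega$.

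\section{Preliminaries}\label{sec:prelim}

Besides the basic theory of sets of finite perimeter, we use three classical facts.

\smallskip
\noindent{\bf (a)} \emph{The Michael--Simon inequality} (\cite{A1972,MS1973}, \cite[Theorem 18.6]{S1983}). Let $\Sigma\subset\R^{n+1}$, $n\ge2$, be a countably $n$-rectifiable set with locally finite measure and locally integrable distributional mean curvature vector $\mathbf H$. Then $\|g\|_{L^{n/(n-1)}(\Sigma)}\le C\int_\Sigma(|\nabla^\Sigma g|+|\mathbf H|g)\,d\HH^n$ for $0\le g\in C^1_c(\R^{n+1})$. Taking $\Sigma=M\times\R$, with a fixed cut-off in the last variable, we get for all $n\ge2$
\begin{equation}\label{MS}
\|g\|_{\frac n{n-1}}\le C\int_M\big(|\nabla_\tau g|+(1+|H|)g\big),\qquad 0\le g\in C^1_c(\R^n).
\end{equation}
As $M$ has finite area, a cut-off at infinity extends \eqref{MS} to nonnegative $C^1$ functions that are constant outside a compact set.

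\smallskip
\noindent{\bf (b)} \emph{The weak $(1,1)$ inequality.} Let $\Delta_S^{-1}$ be the Green operator of $S$, set equal to zero on constants, and let $D$ be a differential operator of order at most two with smooth coefficients. Then
\begin{equation}\label{CZ}
\lambda\,\HH^{n-1}\big(\{|\Delta_S^{-1}Dg|>\lambda\}\big)\le C_D\|g\|_{L^1(S)}\qquad\forall\,g\in C^\infty(S),\ \lambda>0.
\end{equation}
This is the Calder\'on--Zygmund theorem for the pseudodifferential operator $\Delta_S^{-1}D$, whose order is at most zero; see \cite[Chapters I and VI]{S1993} or \cite[Chapter 13, Section 5]{T2011}.

\smallskip
\noindent{\bf (c)} \emph{The Jacobi operator.} Let $L=\Delta_S+(n-1)$. If $h\in C^\infty(S)$ is orthogonal to the linear functions, which form the kernel of $L$, then there is $\phi\in C^\infty(S)$ with
\begin{equation}\label{Jacobi}
L\phi=h,\qquad \|\phi\|_{C^1(S)}+\|\Delta_S\phi\|_{L^\infty(S)}\le C\|h\|_{L^\infty(S)}.
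\end{equation}
This follows from the Fredholm alternative and the $W^{2,p}$ estimate with $p>n$.

\smallskip
We now fix a truncated height function. Let $I=(\frac34,\frac54)$, choose $\zeta\in C_c^\infty((\frac12,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $I$, and set
$$
A=\{x\in\R^n:\ r\in I\},\qquad u(x)=\int_1^{r}\zeta(t)\,dt .
$$
Then $u$ is smooth on $\R^n$ and constant outside a compact set, and
\begin{equation}\label{u}
|u|\le\min\{|r-1|,1\},\qquad u=r-1\ \text{ in }A,\qquad |u|\ge\tfrac14\ \text{ outside }A.
\end{equation}
In particular
\begin{equation}\label{outside}
1\le16u^2\quad\text{and}\quad 1+|H|\le C(u^2+R^2)\qquad\text{on }M\setminus A .
\end{equation}
For this reason our test fields will have to be computed only in $A$.

The first lemma lists the quantities controlled by the excess. The identity \eqref{FJ} and the resulting bound on $|E\Delta B|$ come from Fusco and Julin \cite{FJ2014}.

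\begin{lem}\label{basic}
We have
\begin{gather}
P(E)-P(B)+\int_{E\Delta B}|u|\,dx+|E\Delta B|^2+\int_Mu^2\le C\Exc(E),\label{basic1}\\
\int_M|u|\le|E\Delta B|+2\Exc(E).\label{basic2}
\end{gather}
\end{lem}

\begin{proof}
We apply the divergence theorem in $E$ and in $B$ to the bounded fields $\omega$, $|u|\omega$ and $u^2\omega$. This is justified by cutting off near the origin and near infinity, since $n\ge2$ and both sets have finite volume and perimeter. From $\dv\omega=(n-1)/r$ and $\int w\,dx=0$ we get
\begin{equation}\label{FJ}
\Exc(E)=P(E)-P(B)-(n-1)\int\frac wr\,dx=P(E)-P(B)+(n-1)\int_{E\Delta B}\Big|1-\frac1r\Big|\,dx .
\end{equation}
Here $P(E)\ge P(B)$ by the isoperimetric inequality, and $|u|\le2|1-1/r|$ by \eqref{u}. This bounds $P(E)-P(B)$ and $\int_{E\Delta B}|u|\,dx$. Splitting $E\Delta B$ according to whether $|u|\le t$, we deduce that $|E\Delta B|\le Ct+Ct^{-1}\Exc(E)$ for every $t>0$. Hence $|E\Delta B|^2\le C\Exc(E)$.

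Finally, let $k\in\{1,2\}$. Since $u=0$ on $S$ and $|u|^k/r\le|1-1/r|$, \eqref{FJ} gives
$$
\int_M|u|^k=\int_M|u|^ke+\int w\,\dv(|u|^k\omega)\,dx\le 2\Exc(E)+k\int_{E\Delta B}|u|^{k-1}\,dx .
$$
For $k=1$ this is \eqref{basic2}, and for $k=2$ it completes the proof of \eqref{basic1}.
\end{proof}

Next we choose the center.

\begin{lem}\label{translation}
If $\Exc(E)$ is small, there is $x_0\in\R^n$ such that
$$
\int_{E-x_0}\omega\,dx=0\qquad\text{and}\qquad |x_0|^2+\Exc(E-x_0)\le C\Exc(E).
$$
\end{lem}

\begin{proof}
By dominated convergence, $\Psi(y)=\int_E(|x-y|-|x|)\,dx$ is of class $C^1$ and $\Psi(y)/|y|\to|E|$ as $|y|\to\infty$. Let $x_0$ be a minimum point of $\Psi$ and put $\omega_0=\frac{x-x_0}{|x-x_0|}$. Then $\int_E\omega_0\,dx=0$, and so $|\int_B\omega_0\,dx|\le|E\Delta B|$. By symmetry $|\int_B\omega_0\,dx|=G(|x_0|)$, where, writing $x=(x_1,x')$,
$$
G(t)=\int_B\frac{t-x_1}{|(t-x_1,x')|}\,dx=\int_0^t\!\int_B\frac{|x'|^2}{|(s-x_1,x')|^3}\,dx\,ds\ge c\min\{t,1\}.
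$$
By \eqref{basic1} and the smallness of the excess, $|x_0|\le C|E\Delta B|\le C\Exc(E)^{1/2}$. Moreover $|\omega-\omega_0|\le\min\{2|x_0|/r,2\}\le3|x_0|+8|u|$. Using \eqref{basic1} again,
$$
\Exc(E-x_0)=\frac12\int_M|\nu-\omega_0|^2\le2\Exc(E)+\int_M|\omega-\omega_0|^2\le C\Exc(E).
$$
\end{proof}

The last lemma of this section concerns the folded part of the boundary,
$$
N=\{x\in M\cap A:\ a(x)<0\}.
$$
It says that few rays meet $N$, and that consequently $|E\Delta B|$ can be measured by a function of the direction alone.

\begin{lem}\label{rays}
There are a Borel set $\mathcal B\subset S$ containing $\omega(N)$ and a Borel function $\psi\colon S\to[-1,1]$ such that
$$
\HH^{n-1}(\mathcal B)\le C\Exc(E)\qquad\text{and}\qquad|E\Delta B|\le\int w\,\psi\,dx+C\Exc(E).
$$
\end{lem}

\begin{proof}
The set $\mathcal B$ exists because $e\ge1$ on $N$ and $\omega$ is Lipschitz in $A$. For $g\in C_c^1(I)$ and $\beta\in C^1(S)$, the divergence theorem for the field $g(r)\beta\,r^{1-n}\omega$ reads
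$$
\int_S\beta(\theta)\Big(\int_I\chi_E(t\theta)g'(t)\,dt\Big)=\int_Mg(r)\,\beta\,r^{1-n}a .
$$
Both sides are integrals of $\beta$ against finite signed measures on $S$, so the identity holds for all bounded Borel $\beta$. Its right-hand side is nonnegative if $g,\beta\ge0$ and $\beta=0$ on $\mathcal B$. Let $g$ run through a countable $C^1$-dense family of nonnegative functions. It follows that, for a.e.\ $\theta\notin\mathcal B$, the function $t\mapsto\chi_E(t\theta)$ has nonpositive distributional derivative in $I$. For such $\theta$ there is $\rho$ with $w(t\theta)=\chi_{\{t<\rho\}}-\chi_{\{t<1\}}$ for a.e.\ $t\in I$, and this function does not change sign.

Let $\psi(\theta)$ be the sign of $\int_Iw(t\theta)\,dt$. Then $|w|=w\psi$ a.e.\ in $A\setminus\omega^{-1}(\mathcal B)$. Hence, by \eqref{u} and \eqref{basic1},
$$
\int(|w|-w\psi)\,dx\le2|A\cap\omega^{-1}(\mathcal B)|+8\int_{E\Delta B}|u|\,dx\le C\Exc(E).
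$$
\end{proof}

\section{An excess estimate on sets of finite perimeter}\label{sec:excess}

The goal of this section is Proposition~\ref{excess}, which bounds the excess by $|E\Delta B|^2+\|R\|_2^2$. We start with a variant on the sphere of Allard's strong constancy lemma \cite{A1986}.

\begin{lem}\label{constancy}
Let $f\in L^1(S)$ vanish on a set of measure at least $\frac12\HH^{n-1}(S)$, and suppose that
$$
\Big|\int_Sf\,\Delta_S\phi\Big|\le K\|\phi\|_{C^2(S)}\qquad\forall\,\phi\in C^\infty(S).
$$
Then $|\int_Sf|\le CK$.
\end{lem}

\begin{proof}
Let $D_1,\dots,D_m$ be the identity, the rotation fields $\theta_i\partial_j-\theta_j\partial_i$, and the products of two rotation fields. The rotation fields span every tangent space of $S$, so $\|\phi\|_{C^2}\le C\max_k\|D_k\phi\|_{L^\infty}$. By the Hahn--Banach and Riesz theorems there are signed measures $\sigma_k$ on $S$ with $\sum_k|\sigma_k|(S)\le CK$ and $\int_S f\Delta_S\phi=\sum_k\int D_k\phi\,d\sigma_k$ for all $\phi$. In other words, $\Delta_Sf=\sum_kD_k^*\sigma_k$ as distributions.

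The heat semigroup $e^{t\Delta_S}$ commutes with rotations, hence with each $D_k^*$, and it maps measures to smooth functions without increasing the total variation. If $\bar f$ is the mean of $f$, we therefore have
$$
e^{t\Delta_S}f-\bar f=\sum_k\Delta_S^{-1}D_k^*\big(e^{t\Delta_S}\sigma_k\big)\qquad\text{for }t>0.
$$
Apply \eqref{CZ} to each term, and let $t\to0$ along a sequence for which $e^{t\Delta_S}f\to f$ a.e. By Fatou's lemma,
$$
\lambda\,\HH^{n-1}\big(\{|f-\bar f|>\lambda\}\big)\le CK\qquad\forall\,\lambda>0.
$$
If $\bar f\ne0$, choose $\lambda=|\bar f|/2$. The set on the left then contains $\{f=0\}$, and so $|\bar f|\le CK$.
\end{proof}

Our first test field is radial. It gives the usual Caccioppoli inequality (compare \cite[8.13]{A1972}), with a sphere in place of a plane.

\begin{lem}\label{tilt}
We have $\displaystyle\int_M|\nu'|^2\le C\int_M\big(u^2+|u|e+R^2\big)$.
\end{lem}

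\begin{proof}
Let $X=\zeta(r)(r-1)x$. On $M\cap A$ we have $\dv_\tau X=(n-1)u+r|\nu'|^2$, $X\cdot\nu=ura$ and $1-ra=re-u$. Therefore
$$
\dv_\tau X-HX\cdot\nu=r|\nu'|^2+(n-1)u(re-u)-Rura=r|\nu'|^2+O(u^2+|u|e+R^2).
$$
On $M\setminus A$, both $\dv_\tau X-HX\cdot\nu$ and $|\nu'|^2$ are $O(u^2+R^2)$ by \eqref{outside}. The claim follows from \eqref{first variation}.
\end{proof}

The second test field is angular, and it detects the folds. This is the key step of the paper.

\begin{lem}\label{folds}
If $\Exc(E)$ is small, then $\displaystyle\Exc(E)\le C\int_M\big(|\nu'|^2+u^2+R^2\big)$.
\end{lem}

\begin{proof}
Call $K$ the integral on the right. We have $e\le|\nu'|^2$ where $a\ge0$, and $e\le32u^2$ outside $A$. Hence
\begin{equation}\label{off N}
\int_{M\setminus N}e\le CK,
\end{equation}
and it remains to bound $\int_Ne$.

Let $\phi\in C^\infty(S)$ with $\|\phi\|_{C^2(S)}\le1$, write $Y=\nabla_S\phi$, and set
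$$
X=r\zeta(r)\,Y,\qquad W=\zeta(r)\,\Delta_S\phi\;\omega-\big((n-1)\zeta(r)+r\zeta'(r)\big)Y .
$$
For functions $g=g(r)$ and $\beta=\beta(\omega)$ one has
\begin{equation}\label{polar}
\dv(gY)=\frac gr\,\Delta_S\phi,\qquad \dv(g\beta\,\omega)=\Big(g'+\frac{n-1}r\,g\Big)\beta .
\end{equation}
Thus $\dv W=0$, and so $\int_MW\cdot\nu=0$. Together with \eqref{first variation}, this gives
\begin{equation}\label{J}
\int_MJ=0,\qquad\text{where }J=\dv_\tau X-HX\cdot\nu-W\cdot\nu .
\end{equation}
In $A$ the field $X=rY$ satisfies $\dv X=\Delta_S\phi$, $DX\,\omega=Y$, and $DX\,v=\nabla_S^2\phi\,v-(Y\cdot v)\omega$ for $v\perp\omega$. Hence, on $M\cap A$,
$$
\nu\cdot DX\,\nu=(a\omega+\nu')\cdot\big(aY+\nabla_S^2\phi\,\nu'-(Y\cdot\nu')\omega\big)=\nu'\cdot\nabla_S^2\phi\,\nu' .
$$
There we also have $X\cdot\nu=rY\cdot\nu'$ and $W\cdot\nu=a\Delta_S\phi-(n-1)Y\cdot\nu'$, so that
$$
J=e\,\Delta_S\phi-\nu'\cdot\nabla_S^2\phi\,\nu'-\big(rR+(n-1)u\big)Y\cdot\nu'=e\,\Delta_S\phi+O(|\nu'|^2+u^2+R^2).
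$$
On $M\setminus A$ we have $J=O(u^2+R^2)$ by \eqref{outside}. Thus \eqref{J} and \eqref{off N} yield
\begin{equation}\label{almost constant}
\Big|\int_Ne\,\Delta_S\phi\Big|\le CK .
\end{equation}

Now push the measure $e\,\HH^{n-1}\llcorner N$ forward to $S$ by the map $\omega$. The tangential Jacobian of this map is $|a|r^{1-n}$, which is positive on $N$. By the area formula, the image measure is absolutely continuous. Its density $f\in L^1(S)$ vanishes outside the set $\mathcal B$ of Lemma~\ref{rays}, and $\HH^{n-1}(\mathcal B)\le\frac12\HH^{n-1}(S)$ because the excess is small. By \eqref{almost constant}, Lemma~\ref{constancy} applies to $f$ and gives $\int_Ne=\int_Sf\le CK$.
\end{proof}

It remains to pass from the $L^2$-norm of the height to its $L^1$-norm.

\begin{prop}\label{excess}
If $\Exc(E)$ is small, then $\Exc(E)\le C\big(|E\Delta B|^2+\|R\|_2^2\big)$.
\end{prop}

\begin{proof}
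Since $e\le2$, we have $\int_M|u|e\le\sqrt2\,\|u\|_2\Exc(E)^{1/2}$. Lemmas~\ref{tilt} and~\ref{folds} and Young's inequality then give
\begin{equation}\label{excess height}
\Exc(E)\le C\big(\|u\|_2^2+\|R\|_2^2\big).
\end{equation}
Let $q=\frac{2n}{n-1}$. We use \eqref{MS} with $g=u^2$. Since $|\nabla_\tau u|^2\le|\nu'|^2\le2e$ and $|u|\le1$, we obtain
$$
\|u\|_q^2\le C\int_M\big(|u||\nu'|+(1+|R|)u^2\big)\le C\int_M\big(e+u^2+R^2\big)\le C\big(\Exc(E)+\|R\|_2^2\big),
$$
the last step by \eqref{basic1}. For every $\eta\in(0,1)$, the inequalities of H\"older and Young give
$$
\|u\|_2^2\le\|u\|_q^{\frac{2n}{n+1}}\|u\|_1^{\frac2{n+1}}\le\eta\|u\|_q^2+\eta^{-n}\|u\|_1^2 .
$$
Inserting these two bounds and \eqref{basic2} in \eqref{excess height}, we find
$$
\Exc(E)\le C\eta\Exc(E)+C\eta^{-n}\big(|E\Delta B|^2+\Exc(E)^2\big)+C\|R\|_2^2 .
$$
Fix $\eta=\eta(n)$ with $C\eta\le\frac14$. If $\Exc(E)$ is small, then also $C\eta^{-n}\Exc(E)\le\frac14$, and both terms containing the excess can be moved to the left.
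\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{sec:proof}

Let $x_0$ be given by Lemma~\ref{translation}. It satisfies the required bound and does not depend on $\mu$. The set $E-x_0$ still has small excess, and the right-hand side of \eqref{main estimate} is invariant under translations. We may therefore replace $E$ by $E-x_0$ and prove \eqref{main estimate} with $x_0=0$, assuming that
\begin{equation}\label{normalization}
\int w\,dx=0,\qquad\int w\,\omega\,dx=0 .
\end{equation}
Note that $P(E)\le C$ by \eqref{basic1}.

\subsection{The linearized equation}
We claim that every $\phi\in C^\infty(S)$ satisfies
\begin{equation}\label{linearized}
\Big|\int w\,L\phi\,dx+\int_MR\,\phi\,\zeta(r)\,ra\Big|\le C\big(\|\phi\|_{C^1(S)}+\|\Delta_S\phi\|_{L^\infty(S)}\big)\Exc(E).
\end{equation}
Assume that $\|\phi\|_{C^1(S)}+\|\Delta_S\phi\|_{L^\infty(S)}\le1$, and set
$$
X=\zeta(r)\,\phi\,x,\qquad V=\zeta(r)\big(\nabla_S\phi+(n-1)(r-1)\phi\,\omega\big).
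$$
On $M\cap A$ we have $\dv_\tau X=(n-1)\phi-a\nabla_S\phi\cdot\nu$ and $X\cdot\nu=\phi\,ra$, hence
$$
\dv_\tau X-(n-1)X\cdot\nu+V\cdot\nu=e\,\big((n-1)\phi+\nabla_S\phi\cdot\nu\big)=O(e).
$$
On $M\setminus A$ the left-hand side is bounded, so it is $O(u^2)$. Integrating over $M$ and using \eqref{first variation} and \eqref{basic1}, we get
$$
\int_MR\,X\cdot\nu+\int_MV\cdot\nu=O(\Exc(E)).
$$
Since $V$ is tangent to $S$, the divergence theorem gives $\int_MV\cdot\nu=\int w\,\dv V\,dx$. By \eqref{polar}, in $A$ we have
$$
\dv V=\frac1r\Delta_S\phi+(n-1)\Big(1+(n-1)\frac{r-1}r\Big)\phi=L\phi+O(|u|).
$$
The relation $\dv V=L\phi+O(|u|)$ also holds outside $A$, because $\dv V$ and $L\phi$ are bounded. As $\int|w||u|\,dx\le C\Exc(E)$ by \eqref{basic1}, this proves \eqref{linearized}.

\subsection{Estimating $\mu$}
Take $\phi=1$ in \eqref{linearized}. The first integral vanishes by \eqref{normalization}. Writing $R=(\mu-(n-1))+(H-\mu)$ in the second one, we obtain
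$$
|\mu-(n-1)|\,\Big|\int_M\zeta(r)\,ra\Big|\le C\big(\Exc(E)+\|H-\mu\|_2\big).
$$
Now $\zeta(r)\,ra=1+O(|u|+e)$ on $M$. By Lemma~\ref{basic} and the smallness of the excess, the integral on the left is at least $P(B)-C\Exc(E)^{1/2}\ge\frac12P(B)$. Therefore
\begin{equation}\label{mu}
|\mu-(n-1)|+\|R\|_2\le C\big(\Exc(E)+\|H-\mu\|_2\big).
\end{equation}

\subsection{Estimating the symmetric difference}
Let $h\in C^\infty(S)$ with $|h|\le1$, and let $\ell$ be its $L^2(S)$-projection on the linear functions. Then $|\ell|\le C$, and $\int w\,\ell\,dx=0$ by \eqref{normalization}. Solve $L\phi=h-\ell$ as in \eqref{Jacobi}. Then \eqref{linearized} gives
$$
\int w\,h\,dx=\int w\,L\phi\,dx\le C\big(\Exc(E)+\|R\|_2\big).
$$
The function $\psi$ of Lemma~\ref{rays} is an a.e.\ limit of such functions $h$, so by dominated convergence it satisfies the same bound. By that lemma and \eqref{mu},
\begin{equation}\label{symmetric difference}
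|E\Delta B|\le C\big(\Exc(E)+\|H-\mu\|_2\big).
\end{equation}

\subsection{Conclusion}
Proposition~\ref{excess}, \eqref{mu} and \eqref{symmetric difference} give
$$
\Exc(E)+|E\Delta B|^2+|\mu-(n-1)|^2\le C\Exc(E)^2+C\|H-\mu\|_2^2 .
$$
If $\delta(n)$ is small enough, then $C\Exc(E)^2\le\frac12\Exc(E)$, and \eqref{main estimate} follows. \qed

\begin{thebibliography}{99}

\bibitem{A1962} A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem{A1972} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{A1986} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44}, Amer. Math. Soc., 1986, 1--28.

\bibitem{BZ2026} Y. Bi and J. Zhou, \emph{Linear quantitative rigidity for almost-CMC surfaces}, arXiv:2601.09457.

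\bibitem{B1978} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes \textbf{20}, Princeton University Press, 1978.

\bibitem{CM2017} G. Ciraolo and F. Maggi, \emph{On the shape of compact hypersurfaces with almost-constant mean curvature}, Comm. Pure Appl. Math. \textbf{70} (2017), 665--716.

\bibitem{CV2018} G. Ciraolo and L. Vezzoni, \emph{A sharp quantitative version of Alexandrov's theorem via the method of moving planes}, J. Eur. Math. Soc. \textbf{20} (2018), 261--299.

\bibitem{DMMN2018} M.~G. Delgadino, F. Maggi, C. Mihaila and R. Neumayer, \emph{Bubbling with $L^2$-almost constant mean curvature and an Alexandrov-type theorem for crystals}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 1131--1177.

\bibitem{DR2016} G. De Philippis and F. Rindler, \emph{On the structure of $\mathscr A$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

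\bibitem{FZ2026} A. Figalli and Y.~R.-Y. Zhang, \emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime}, arXiv:2606.13335.

\bibitem{F1989} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{FJ2014} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{GP2026} J. Gon\c{c}alves da Silva and G. Poggesi, \emph{Optimal quantitative stability for the anisotropic Alexandrov soap bubble theorem and Heintze--Karcher inequality}, arXiv:2610.39365.

\bibitem{JMOS2025} V. Julin, M. Morini, F. Oronzio and E. Spadaro, \emph{A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D}, Arch. Ration. Mech. Anal. \textbf{249} (2025).

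\bibitem{KT2014} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 1--68.

\bibitem{KM2017} B. Krummel and F. Maggi, \emph{Isoperimetry with upper mean curvature bounds and sharp stability estimates}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 53.

\bibitem{M2012} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MP2020} R. Magnanini and G. Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. \textbf{69} (2020), 1181--1205.

\bibitem{MS1973} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

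\bibitem{MPS2022} M. Morini, M. Ponsiglione and E. Spadaro, \emph{Long time behavior of discrete volume preserving mean curvature flows}, J. Reine Angew. Math. \textbf{784} (2022), 27--51.

\bibitem{S1983} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem{S1993} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{T2011} M.~E. Taylor, \emph{Partial differential equations III. Nonlinear equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
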